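\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\T}{\mathbb T^2_{\infty}}

\begin{document}

\title[Basins of the real secant method]{An elementary approach to the basins of the real secant method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the secant method for a real polynomial as a dynamical system on $\R^2$ and give a short proof of the theorem of Garijo and Jarque on its basins of attraction. The central assertion, that each focal point lies on the boundary of every basin, follows by tilting the horizontal axis about a root and applying the intermediate value theorem. We also give brief proofs of their results on cycles of low period and on the extension of the map to a punctured torus.
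\end{abstract}

\maketitle

\section{Introduction}

A root finding algorithm is designed to converge when it starts close to a solution. To learn what it does from other seeds, one regards it as a discrete dynamical system and studies the basins of attraction of the solutions. For Newton's method this point of view has even produced explicit sets of seeds which find all the roots of a polynomial \cite{HSS01}. The secant method uses two approximations at each step, so its phase space is a plane.

Throughout, $p$ is a real monic polynomial of degree $k\geq 2$ whose real roots $\alpha_1<\dots<\alpha_n$, $n\geq 1$, are simple. Let $L(x,y)$ be the line through $(x,p(x))$ and $(y,p(y))$, taken to be the tangent to the graph of $p$ when $x=y$. Its slope is the symmetric polynomial
\[
q(x,y)=\frac{p(x)-p(y)}{x-y},\qquad q(x,x)=p'(x).
\]
If $L(x,y)$ is not horizontal, it crosses the horizontal axis at one point $(R(x,y),0)$. The {\it secant map} is
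\begin{equation}\label{eq:S}
S(x,y)=S_p(x,y)=\big(y,R(x,y)\big),\qquad R(x,y)=R(y,x)=y-\frac{p(y)}{q(x,y)}.
\end{equation}

The global study of $S$ was started by Garijo and Jarque \cite{GJ19} on $\R^2$ and, independently, by Bedford and Frigge \cite{BF18} on $\mathbb C^2$. Later papers deal with multiple roots \cite{GJ20}, the topology of the immediate basins \cite{GGJ21}, the dynamics near infinity \cite{GJ22} and potential theory in the basins \cite{Fre25}. Our aim is to give a simpler proof of the main theorem of \cite{GJ19}.

\subsection*{Focal points and basins}
The map $S$ is defined outside $\delta_S=\{q=0\}$, and all of its iterates are defined on
\[
E_S=\R^2\setminus\bigcup_{m\geq 0}S^{-m}(\delta_S).
\]
Following Bischi, Gardini and Mira \cite{BGM99}, a point $Q$ is called {\it focal} if the numerator $yq(x,y)-p(y)$ and the denominator $q(x,y)$ of $R$ both vanish at $Q$, and $R$ has a finite limit at $Q$ along some smooth simple arc through $Q$. We put
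\[
Q_{i,j}=(\alpha_i,\alpha_j)\quad (i\neq j),\qquad \cQ=\{Q_{i,j}\ |\ i\neq j\}.
\]
A fixed point is {\it attracting} if it is the limit of all orbits starting in some neighbourhood of it. The {\it basin} $A(\alpha_\ell)$ consists of the points of $E_S$ whose orbits tend to $(\alpha_\ell,\alpha_\ell)$. Its connected component containing $(\alpha_\ell,\alpha_\ell)$ is the {\it immediate basin} $A^\star(\alpha_\ell)$.

\subsection*{Statement of the results}
The three theorems below are those of \cite{GJ19}, with the same letters. The first is the main one.

\begin{thmA}
The map $S:E_S\to E_S$ is a smooth dynamical system with the following properties.
\begin{itemize}
\item[(a)] Its fixed points are $(\alpha_1,\alpha_1),\dots,(\alpha_n,\alpha_n)$, and each is attracting.
\item[(b)] Every basin $A(\alpha_\ell)$ is unbounded. The immediate basin $A^\star(\alpha_\ell)$ is unbounded if $\ell\in\{1,n\}$ and bounded if $1<\ell<n$.
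\item[(c)] The set of focal points of $S$ is $\cQ$.
\item[(d)] $Q_{i,j}\in\partial A(\alpha_\ell)$ for all $i\neq j$ and all $\ell=1,\dots,n$.
\end{itemize}
\end{thmA}

The difficulty lies in (d). The proof in \cite{GJ19} follows curves through $Q_{i,j}$ under two iterates. It applies the correspondence of \cite{BGM99} between slopes at a focal point and points of its prefocal line twice, at $Q_{i,j}$ and at $Q_{j,\ell}$. In between, a second order computation with L'H\^opital's rule and Hessians shows that the curvature of a curve controls the slope of its image. The same method is carried to higher order in \cite{GJ20}.

We replace all of this by one observation. The line $L(Q_{i,j})$ is the horizontal axis. If we tilt the axis slightly about $(\alpha_\ell,0)$, it still cuts the graph of $p$ at some $x$ near $\alpha_i$ and some $y$ near $\alpha_j$, and the seed $(x,y)$ lands exactly on $(\alpha_\ell,\alpha_\ell)$ in two steps. We are not aware of an earlier proof of (d) along these lines. No derivative of $S$ enters our proof of Theorem A. The same observation also confirms a statement on multiple roots suggested in \cite{GJ20} (see Remark \ref{rem:multiple}).

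For completeness we also prove the two companion results, which concern orbits that do not find a root. Results of this kind were obtained in \cite{BF18} as well. Here $\T$ is the punctured torus $(\R\cup\{\infty\})^2\setminus\{(\infty,\infty)\}$, with $v=1/x$ as coordinate near $\infty$ in each factor.

\begin{thmB}
The following hold for the secant map on $E_S$.
\begin{itemize}
\item[(a)] No orbit has minimal period two or three.
\item[(b)] For a suitable polynomial $p^\star$ there is an attracting cycle of minimal period four, and hence a nonempty open set of seeds which converge to no root.
\end{itemize}
\end{thmB}

\begin{thmC}
The secant map extends to a smooth map $\hat S$ of $\T\setminus\cQ$ into itself. If $p'(c)=0$, then $(c,c)\mapsto(c,\infty)\mapsto(\infty,c)\mapsto(c,c)$ is a cycle of $\hat S$ of minimal period three. If moreover $k\geq 3$, then $D\hat S^3(c,c)$ has eigenvalues $0$ and $1$.
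\end{thmC}

Section \ref{sec:plane} contains the proofs of Theorems A and B, and Section \ref{sec:torus} that of Theorem C. No result from the papers cited above is used.

\section{Secant lines through a root: Proof of Theorems A and B}\label{sec:plane}

We need a single lemma. Its special case in which $x$ or $y$ equals $\alpha$ appears in \cite{GJ19}.

\begin{lemma}\label{lem:line}
Let $\alpha$ be a real root of $p$. If $L(x,y)$ contains $(\alpha,0)$ and is not horizontal, then $S^2(x,y)=(\alpha,\alpha)$ and $(x,y)\in A(\alpha)$.
\end{lemma}

\begin{proof}
By definition $S(x,y)=(y,\alpha)$. The line $L(y,\alpha)$ also contains $(\alpha,0)$, and it is not horizontal: it equals $L(x,y)$ if $y\neq\alpha$, and it has slope $p'(\alpha)\neq0$ if $y=\alpha$. Hence $S(y,\alpha)=(\alpha,\alpha)$, and in the same way $S(\alpha,\alpha)=(\alpha,\alpha)$.
\end{proof}

Since the tangent at a simple root is not horizontal, we also have
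\begin{equation}\label{eq:axis}
L(x,y)\ \text{is the horizontal axis}\quad\Longleftrightarrow\quad (x,y)\in\cQ .
\end{equation}
In particular $\cQ\subset\delta_S$, so $\cQ$ meets no basin.

\subsection{Proof of Theorem A}
The map $S$ is rational without poles on the open set $\R^2\setminus\delta_S\supset E_S$, and $S(E_S)\subset E_S$ by definition. This gives the first assertion.

\medskip
\noindent{\it Statement (a).} By \eqref{eq:S}, a point $(x,y)\notin\delta_S$ is fixed if and only if $x=y$ and $p(y)=0$. If $\alpha$ is a real root, then $q(\alpha,\alpha)\neq0$ and $p(y)=(y-\alpha)q(\alpha,y)$. This gives a form of the classical error identity,
\[
R(x,y)-\alpha=(y-\alpha)\left(1-\frac{q(\alpha,y)}{q(x,y)}\right).
\]
On a small square centred at $(\alpha,\alpha)$ the last factor is defined and has modulus at most $1/2$. So $S$ maps the square into itself and at least halves $|y-\alpha|$ at each step. Thus all orbits in the square tend to $(\alpha,\alpha)$.

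\medskip
\noindent{\it Statement (b).} Here we argue as in \cite{GJ19}. For $(x,y)$ in the cross $C_\ell=\{x=\alpha_\ell\}\cup\{y=\alpha_\ell\}$, the line $L(x,y)$ contains $(\alpha_\ell,0)$. By Lemma \ref{lem:line} and \eqref{eq:axis},
\[
C_\ell\setminus\cQ\subset A(\alpha_\ell),
\]
so $A(\alpha_\ell)$ is unbounded. The half-lines $(-\infty,\alpha_1]\times\{\alpha_1\}$ and $[\alpha_n,\infty)\times\{\alpha_n\}$ avoid $\cQ$, so they lie in $A^\star(\alpha_1)$ and $A^\star(\alpha_n)$ respectively. If $1<\ell<n$, the boundary of the square $[\alpha_{\ell-1},\alpha_{\ell+1}]^2$ lies in $C_{\ell-1}\cup C_{\ell+1}$ and therefore misses $A(\alpha_\ell)$. The connected set $A^\star(\alpha_\ell)$ then stays inside this square.

\medskip
\noindent{\it Statement (c).} The numerator and denominator of $R$ both vanish if and only if $q(x,y)=p(y)=0$, that is, if and only if $L(x,y)$ is the horizontal axis. By \eqref{eq:axis} this happens exactly on $\cQ$. Each $Q_{i,j}$ is focal, because $R$ equals $\alpha_j$ on the line $y=\alpha_j$ away from the finite set $\cQ$.

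\medskip
\noindent{\it Statement (d).} Let $I\ni\alpha_i$ and $J\ni\alpha_j$ be disjoint closed intervals, as short as we please, such that $p$ has opposite signs at the two ends of each. They exist because the roots are simple. For small $t\neq0$ the function
\[
s\longmapsto p(s)-t\,(s-\alpha_\ell)
\]
has the same signs as $p$ at these four ends, so it has zeros $x\in I$ and $y\in J$. Then $L(x,y)$ is the line of slope $t$ through $(\alpha_\ell,0)$; see Figure \ref{fig:tilt}. By Lemma \ref{lem:line}, $(x,y)\in A(\alpha_\ell)$. Hence $Q_{i,j}$ belongs to the closure of $A(\alpha_\ell)$. As it does not belong to $A(\alpha_\ell)$, it is a boundary point. \qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.3,yscale=1]
\draw (-0.4,0)--(3.9,0);
\draw[thick,domain=-0.13:3.46,samples=90,smooth] plot (\x,{\x*(\x-2)*(\x-3)});
\draw (-0.4,-0.2)--(3.9,1.95) node[right] {\small $L(x,y)$};
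\draw[dashed] (1.634,0.817)--(1.634,0) node[below] {\small $x$};
\draw[dashed] (3.366,1.683)--(3.366,0) node[below] {\small $y$};
\node at (0,0) {$\bullet$};
\node at (1.634,0.817) {$\bullet$};
\node at (3.366,1.683) {$\bullet$};
\node[below right] at (0,0) {\small $\alpha_\ell$};
\node[above right] at (1.97,0) {\small $\alpha_i$};
\node[above left] at (3.03,0) {\small $\alpha_j$};
\node[above] at (0.785,2.11) {\small $p$};
\end{tikzpicture}
\caption{\small The axis tilted about $(\alpha_\ell,0)$. The orbit of the seed is $(x,y)\mapsto(y,\alpha_\ell)\mapsto(\alpha_\ell,\alpha_\ell)$.}
\label{fig:tilt}
\end{figure}

\begin{remark}\label{rem:multiple}
In \cite{GJ20} multiple roots are allowed, and $(\beta,\beta)$ is regarded as a fixed point for every real root $\beta$. It is shown there that if $\alpha$ has even multiplicity, then $(\alpha,\alpha)\in\partial A(\beta)$ for every simple real root $\beta$, and the authors suggest that simplicity is not needed. Tilting the axis proves this. Let $\beta\neq\alpha$ be any real root, and let $\varepsilon<|\alpha-\beta|$ be small and positive. Changing the sign of $p$ if necessary, we have $p(\alpha\pm\varepsilon)>0$. For small $t$ with $t(\alpha-\beta)>0$, the function $p(s)-t(s-\beta)$ is negative at $\alpha$ and positive at $\alpha\pm\varepsilon$. So it has zeros $x,y$ with $\alpha-\varepsilon<x<\alpha<y<\alpha+\varepsilon$. The line $L(x,y)=L(y,\beta)$ has slope $t$ and contains $(\beta,0)$, whence $S^2(x,y)=(\beta,\beta)$.
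\end{remark}

\subsection{Proof of Theorem B}
For (a) we multiply the secant relations around the cycle, as is done for period four in \cite[Section 3]{GGJ21}. Let $(x_m,x_{m+1})$, $m\in\mathbb Z$, be a periodic orbit which is not a fixed point, and put $s_m=q(x_m,x_{m+1})$. By Lemma \ref{lem:line} no $x_m$ is a root. The lines $L(x_m,x_{m+1})$ and $L(x_{m-1},x_m)$ cross the axis at $x_{m+2}$ and $x_{m+1}$, so
\[
0\neq p(x_m)=s_m(x_m-x_{m+2})=s_{m-1}(x_m-x_{m+1}).
\]
Thus $x_{m+2}\neq x_m$, which excludes period two. If the period is three, multiply over $m=0,1,2$ and cancel $s_0s_1s_2$ to get
\[
(x_0-x_2)(x_1-x_0)(x_2-x_1)=(x_0-x_1)(x_1-x_2)(x_2-x_0)\neq0.
\]
This is impossible, since each side is the negative of the other.

For (b) we take the example of \cite{GJ19}, centred so that symmetry does half of the work. Let $\phi=(1+\sqrt5)/2$ and $u=\phi^3$, so that $u-1=2\phi$ and $u+1=2\phi^2$. Hermite interpolation at $\pm1,\pm u$, followed by taking the odd part, gives an odd polynomial $p$ with
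\[
p(1)=u+1,\qquad p(u)=2u,\qquad p'(1)=p'(u)=1 .
\]
The lines $L(u,1)$ and $L(1,-u)$ are the graphs of $s\mapsto s+u$ and $s\mapsto\phi^2(s+1)$. Since $S$ commutes with $-\mathrm{Id}$, we obtain the cycle
\[
(u,1)\mapsto(1,-u)\mapsto(-u,-1)\mapsto(-1,u)\mapsto(u,1).
\]
For $x\neq y$, differentiating \eqref{eq:S} gives
\[
R_x(x,y)=R_y(y,x)=\frac{p(y)\,\big(p'(x)-q(x,y)\big)}{(x-y)\,q(x,y)^2}.
\]
So $R_x(u,1)=R_y(u,1)=0$ and $R_x(1,-u)=\phi^{-2}$, and
\[
DS^2(-u,-1)=DS^2(u,1)=
\begin{pmatrix}0&1\\ \phi^{-2}&*\end{pmatrix}
\begin{pmatrix}0&1\\0&0\end{pmatrix}
=\begin{pmatrix}0&0\\0&\phi^{-2}\end{pmatrix}.
\]
The eigenvalues of $DS^4(u,1)$ are therefore $0$ and $\phi^{-4}<1$, and the cycle is attracting.

It remains to meet our standing hypotheses. The polynomial $p$ is odd and not linear, so its degree is odd and at least three. By the implicit function theorem the attracting cycle persists for $p+\varepsilon$ when $\varepsilon$ is small. This polynomial has a real root, and all its roots are simple if $-\varepsilon$ is not a critical value of $p$. Dividing it by its leading coefficient does not change the secant map and gives $p^\star$. \qed

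\section{The extension to infinity: Proof of Theorem C}\label{sec:torus}

We first extend $R$ to a smooth map from $\T\setminus\cQ$ to $\R\cup\{\infty\}$. At a point of $\delta_S\setminus\cQ$ we have $q=0$ and, by \eqref{eq:axis}, $p(y)\neq0$. So $1/R=q/(yq-p(y))$ is smooth near this point and vanishes there. Next, $q(x,y)$ is monic of degree $k-1$ in $x$, so $h(v,y)=v^{k-1}q(1/v,y)$ is a polynomial with $h(0,y)=1$. By \eqref{eq:S},
\begin{equation}\label{eq:infinity}
R(1/v,y)=R(y,1/v)=y-v^{k-1}\,\frac{p(y)}{h(v,y)},
\end{equation}
which is smooth near $v=0$ and equals $y$ there. Thus $\hat S(x,y)=(y,R(x,y))$ is smooth on $\T\setminus\cQ$, and
\[
\hat S(x,y)=(y,\infty)\ \text{ on }\delta_S\setminus\cQ,\qquad
\hat S(x,\infty)=(\infty,x),\qquad \hat S(\infty,y)=(y,y).
\]
The image of $\hat S$ omits $(\infty,\infty)$ by the second formula. It omits $\cQ$ because $\hat S(x,\alpha_j)=(\alpha_j,\alpha_j)$ whenever $(x,\alpha_j)\notin\cQ$.

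If $p'(c)=0$, then $(c,c)\in\delta_S\setminus\cQ$, and the three formulas give the stated cycle. Finally let $k\geq3$. For $(x,y)$ near $(c,c)$ put $z=R(x,y)$ and $w=R(y,z)$. The function $v=1/z$ is smooth in $(x,y)$ and vanishes at $(c,c)$. Applying \eqref{eq:infinity} twice,
\[
\hat S^3(x,y)=\big(w,R(z,w)\big)=(y,y)+O(v^2).
\]
Hence $D\hat S^3(c,c)=\left(\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right)$, whose eigenvalues are $0$ and $1$. \qed

\begin{thebibliography}{BGM99}

\bibitem[BF18]{BF18}
Eric Bedford and Paul Frigge.
\newblock The secant method for root finding, viewed as a dynamical system.
\newblock {\em Dolomites Res. Notes Approx.}, 11(4):122--129, 2018.

\bibitem[BGM99]{BGM99}
Gian-Italo Bischi, Laura Gardini, and Christian Mira.
\newblock Plane maps with denominator. {I}. {S}ome generic properties.
\newblock {\em Internat. J. Bifur. Chaos Appl. Sci. Engrg.}, 9(1):119--153, 1999.

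\bibitem[Fre25]{Fre25}
Nicholas Freeman.
\newblock B\"ottcher-type potential for the secant map.
\newblock arXiv:2508.05847, 2025.

\bibitem[GGJ21]{GGJ21}
Laura Gardini, Antonio Garijo, and Xavier Jarque.
\newblock Topological properties of the immediate basins of attraction for the secant method.
\newblock {\em Mediterr. J. Math.}, 18, 2021. arXiv:2006.01528.

\bibitem[GJ19]{GJ19}
Antonio Garijo and Xavier Jarque.
\newblock Global dynamics of the real secant method.
\newblock {\em Nonlinearity}, 32(11):4557--4578, 2019. arXiv:1812.10954.

\bibitem[GJ20]{GJ20}
Antonio Garijo and Xavier Jarque.
\newblock The secant map applied to a real polynomial with multiple roots.
\newblock {\em Discrete Contin. Dyn. Syst.}, 40, 2020. arXiv:1907.09323.

\bibitem[GJ22]{GJ22}
Antonio Garijo and Xavier Jarque.
\newblock Dynamics of the secant map near infinity.
\newblock {\em J. Difference Equ. Appl.}, 28(10):1334--1347, 2022.

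\bibitem[HSS01]{HSS01}
John Hubbard, Dierk Schleicher, and Scott Sutherland.
\newblock How to find all roots of complex polynomials by {N}ewton's method.
\newblock {\em Invent. Math.}, 146(1):1--33, 2001.

\end{thebibliography}

\end{document}
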